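\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{The false discovery rate of the Newman--Keuls procedure\\
with normal and non-normal errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Newman--Keuls procedure at level $\alpha$ is shown to have false discovery rate below $2.86\,\alpha$, for any number of means, any configuration of the means and any joint error distribution under which its range tests are valid. A bound of order $\alpha$ is also obtained when errors of sign are counted. The factor $2.86$ cannot be replaced by $1$: the nominal level is exceeded for independent errors drawn from a mixture of four Gaussian components, and the factor can exceed $1.76$ for dependent errors. For exchangeable errors, the nominal level is respected whenever all clusters of equal means are relatively small.
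\end{abstract}

\section{Introduction}\label{sec:intro}

The multiple range test of \citet{newman1939} and \citet{keuls1952} is one of the oldest methods for comparing all pairs among $k$ means. The estimated means are sorted, and stretches of consecutive values are tested from the widest to the narrowest, each at the same level $\alpha$. It is well known that the familywise error rate is not controlled: it can approach one when the means form many distant pairs \citep[see, e.g.,][]{hochberg1987}.

The false discovery rate (FDR) of \citet{benjamini1995} renewed interest in the method. The textbook of \citet{oehlert2000} presents it as a procedure that controls the FDR. \citet{shaffer2007} observed that it controls the familywise error rate within each cluster of equal means. She proved FDR control for a nonparametric extension when the clusters are well separated and the statistics of different clusters are independent, and she studied clusters that are not well separated by simulation. For arbitrary means, the union bound only gives $\FDR\le g_0\alpha$, where $g_0\le k/2$ is the number of clusters with at least two members. To my knowledge, no published bound for arbitrary means is both proportional to $\alpha$ and uniform in $k$, even for normal errors.

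Related work concerns the Benjamini--Hochberg procedure for pairwise comparisons \citep{williams1999,yekutieli2008}, for which \citet{liu2017} prove asymptotic control. The general finite-sample guarantee of \citet{benjamini2001} for that procedure costs a factor of about $2\log k$ in this setting.

Two questions are answered here. The first is whether the FDR of the Newman--Keuls procedure stays within a fixed multiple of $\alpha$ for all means. It does, under arbitrary dependence and with no logarithmic factor. The second is whether control at exactly the nominal level, known for separated clusters, extends to arbitrary means regardless of the error distribution. It does not, and a counterexample is obtained with Gaussian mixture errors. The narrower conjecture that the factor is $1$ for \emph{normal} errors and all means is not settled in full. For normal errors, the factor $2.86$ is proved in general, and the factor $1$ is proved when the clusters are relatively small.

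Section~\ref{sec:model} describes the model. Theorem~\ref{th:main} gives the uniform bound (Section~\ref{sec:bound}). Errors of sign and small clusters are treated in Section~\ref{sec:further} (Theorems~\ref{th:dir} and~\ref{th:small}). Section~\ref{sec:examples} contains the counterexamples (Theorems~\ref{th:mix} and~\ref{th:dep}), and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are collected in the Appendix.

\section{The Newman--Keuls procedure with an arbitrary distribution for the error terms}

\subsection{The model and the procedure}\label{sec:model}

Let
\begin{equation}\label{eq:model}
Y_i=\mu_i+\epsilon_i,\qquad i\in[k]=\{1,\ldots,k\},\quad k\ge2,
\end{equation}
where the $\mu_i$ are fixed. The items are labelled so that $\mu_1\le\cdots\le\mu_k$; the procedure does not use this labelling. Let $S>0$ be a scale statistic, possibly constant, and let $0\le c_2\le\cdots\le c_k$ be critical values. For $A\subseteq[k]$, write $\rg(A)=\max_{i\in A}\epsilon_i-\min_{i\in A}\epsilon_i$. The only standing assumption is that the range tests have level $\alpha\in(0,1)$:
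\begin{equation}\label{eq:level}
P\{\rg(A)>c_{|A|}S\}\le\alpha\qquad\text{for all }A\subseteq[k]\text{ with }|A|\ge2 .
\end{equation}

\begin{rem}
In the balanced normal one-way layout, $Y_i$ is a group mean, $S$ is its estimated standard error, and $c_s$ is the upper $\alpha$ point of the Studentized range of $s$ means. Then \eqref{eq:level} holds with equality, for any number of degrees of freedom. Condition \eqref{eq:level} also covers any other error law with its own range quantiles. Independence, symmetry and moments are not required.
\end{rem}

Let $Y_{(1)}\le\cdots\le Y_{(k)}$ be the sorted values, with ties broken by any fixed rule, and let $\pi(a)$ be the item in position $a$. A pair of positions $(a,b)$ with $a<b$ is called a \emph{cell}, and its \emph{width} is $b-a+1$. The procedure rejects the cell $(a,b)$, and declares that $\mu_{\pi(a)}<\mu_{\pi(b)}$, if
\begin{equation}\label{eq:nk}
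Y_{(b')}-Y_{(a')}>c_{b'-a'+1}S\qquad\text{for all }a'\le a\text{ and }b'\ge b .
\end{equation}
Thus, every cell that encloses a rejected cell is rejected.

Let $R$ be the number of rejected cells. Among them, let $V$ count those with $\mu_{\pi(a)}=\mu_{\pi(b)}$, and let $V^*$ count those with $\mu_{\pi(a)}\ge\mu_{\pi(b)}$. With the convention $0/0=0$, the FDR and its directional version are
\[
\FDR=E(V/R),\qquad \FDR^*=E(V^*/R).
\]
The \emph{clusters} $C_1,\ldots,C_g$ are the maximal sets of items with equal means, listed in increasing order of the mean. Their sizes are $n_1,\ldots,n_g$.

\subsection{A uniform bound for the false discovery rate}\label{sec:bound}

\begin{thm}\label{th:main}
Under \eqref{eq:level}, for all means and every $\lambda>1$,
\begin{equation}\label{eq:main}
\FDR\le\alpha\left\{\lambda\,\frac{k-g}{k-1}+\sqrt\lambda\,\artanh\frac1{\sqrt\lambda}\right\}.
\end{equation}
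In particular, with $\lambda=4/3$,
\[
\FDR\le\left\{\frac43+\frac2{\sqrt3}\log\bigl(2+\sqrt3\bigr)\right\}\alpha<2.86\,\alpha .
\]
\end{thm}

The proof uses two lemmas. The first is a standard averaging over subsets.

\begin{lem}\label{lem:avg}
If $W\subseteq[k]$ and $|W|=w\ge s\ge2$, then
\[
P\{\rg(W)>c_sS\}\le\alpha\,\frac{w(w-1)}{s(s-1)}\le\alpha\left(\frac{w-1}{s-1}\right)^2 .
\]
\end{lem}

\begin{proof}
Let $A$ be a uniformly chosen subset of $W$ of size $s$, independent of the data. It contains a given pair attaining $\rg(W)$ with probability $s(s-1)/\{w(w-1)\}$. Hence $P\{\rg(A)>c_sS\}$ is at least this number times $P\{\rg(W)>c_sS\}$. It is at most $\alpha$ by \eqref{eq:level}. Finally, $w/s\le(w-1)/(s-1)$.
\end{proof}

The second lemma offsets the rejections inside a set of positions against those that leave the set. In the separated case of \citet{shaffer2007}, all comparisons between clusters are rejected. Here only the rejections forced by \eqref{eq:nk} are used.

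\begin{lem}\label{lem:count}
Let $D$ be a set of $n\ge2$ positions, and put $l=\min D-1$ and $h=k-\max D$. Let $V_D$ and $O_D$ be the numbers of rejected cells with two ends and with exactly one end in $D$, respectively. Then
\begin{equation}\label{eq:count}
O_D\ge V_D\,\frac{h+l}{n-1},\qquad
R\ge V_D\left(1+\frac h{n-1}\right)\left(1+\frac l{n-1}\right).
\end{equation}
\end{lem}

\begin{proof}
Assume that $V_D>0$. Suppose that the cells counted by $V_D$ have $u$ distinct lower ends and $v$ distinct upper ends. Then $V_D\le(n-1)\min(u,v)$ and $V_D\le(n-1)^2$.

Each of the $u$ lower ends forms a rejected cell with each of the $h$ positions above $D$. Each of the $v$ upper ends does so with each of the $l$ positions below $D$. Hence $O_D\ge uh+vl$. The $hl$ cells that join a position below $D$ to a position above $D$ are also rejected, so $R\ge V_D+uh+vl+hl$. Both inequalities follow.
\end{proof}

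\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $D_j$ be the set of positions occupied by $C_j$. Write $V_j=V_{D_j}$ and $O_j=O_{D_j}$, and let $N_j=k-(\max D_j-\min D_j+1)$ be the number of positions outside the span of $D_j$. Put
\[
J=\{j:V_j>0\},\qquad M=\sum_{j\in J}(n_j-1),\qquad N=\min_{j\in J}N_j,\qquad Z=\frac N{k-1},
\]
with $N=Z=\infty$ when $J$ is empty.

The cells counted by $O_j$ join different clusters, so $O_j\le R-V$. Lemma~\ref{lem:count} therefore gives $V_jN\le(n_j-1)(R-V)$ for $j\in J$. Summing over $J$ yields $VN\le M(R-V)$, that is,
\begin{equation}\label{eq:odds}
\frac VR\le\frac M{M+N}\qquad\text{when }V>0 .
\end{equation}

If $j\in J$, the cell $(\min D_j,\max D_j)$ is rejected. It has width $k-N_j\ge n_j$, and the means in $C_j$ are equal. Hence
\[
\rg(C_j)>c_{k-N_j}S\ge c_{n_j}S .
\]
This has two consequences. First, by \eqref{eq:level},
\begin{equation}\label{eq:M}
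E(M)\le\alpha\sum_{j=1}^g(n_j-1)=\alpha(k-g).
\end{equation}
Second, let $0\le x<1$ and $s=k-\lfloor x(k-1)\rfloor\ge2$. The event $\{Z\le x\}$ implies that $\rg([k])>c_sS$. Since $s-1\ge(1-x)(k-1)$, Lemma~\ref{lem:avg} gives
\begin{equation}\label{eq:Z}
P(Z\le x)\le\frac\alpha{(1-x)^2}.
\end{equation}

For $y>0$ and $z\ge0$,
\begin{equation}\label{eq:split}
\frac y{y+z}\le\lambda y+\bigl(1-\sqrt{\lambda z}\bigr)_+^2 .
\end{equation}
If $\lambda z\ge1$, this follows from $y/(y+z)\le y/z$. Otherwise, it is a rearrangement of $z/(y+z)+\lambda(y+z)\ge2\sqrt{\lambda z}$.

Apply \eqref{eq:split} with $y=M/(k-1)$ and $z=Z$. By \eqref{eq:odds} and \eqref{eq:M},
\[
\FDR\le\alpha\lambda\,\frac{k-g}{k-1}+E\bigl(1-\sqrt{\lambda Z}\bigr)_+^2 .
\]
By \eqref{eq:Z}, the last term satisfies
\[
\int_0^12(1-t)\,P\!\left(Z\le\frac{t^2}\lambda\right)\mathrm dt
\le\alpha\int_0^1\frac{2(1-t)}{(1-t^2/\lambda)^2}\,\mathrm dt
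=\alpha\sqrt\lambda\,\artanh\frac1{\sqrt\lambda}.
\]
This proves \eqref{eq:main}. For $\lambda=4/3$, use $\artanh(\sqrt3/2)=\log(2+\sqrt3)$.
\end{proof}

\begin{rem}
By Theorem~\ref{th:main}, the procedure run at level $q/2.86$ controls the FDR at level $q$ in finite samples. In the normal layout this holds for all $k$, all $q$ and all degrees of freedom, and it needs only the usual Studentized range quantiles.
\end{rem}

\subsection{Errors of sign and small clusters}\label{sec:further}

When the means are close but distinct, $V=0$ and the relevant errors are errors of sign. Clusters are then of no help, since they are all singletons. A uniform bound nevertheless holds.

\begin{thm}\label{th:dir}
Under \eqref{eq:level}, $\FDR^*\le193\,\alpha$ for all $k$ and all means.
\end{thm}

The constant has not been optimised. The content of the theorem is that it does not depend on $k$.

Now let $\delta=\max_jn_j/k$ be the relative size of the largest cluster. The errors are called \emph{exchangeable} if the law of $(\epsilon_1,\ldots,\epsilon_k,S)$ is invariant under permutations of its first $k$ coordinates. The normal layout has this property.

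\begin{thm}\label{th:small}
There is a numerical constant $C$ such that, under \eqref{eq:level}:
\begin{enumerate}
\item[(i)] $\FDR\le\alpha\{1+C\delta^{1/4}\log(e/\delta)\}$;
\item[(ii)] if the errors are exchangeable, then $\FDR\le C\alpha\,\delta^{1/6}\log(e/\delta)$.
\end{enumerate}
Consequently, there is a numerical constant $\delta_0>0$ such that $\FDR\le\alpha$ for all exchangeable errors and all $\alpha$ whenever $\delta\le\delta_0$.
\end{thm}

Theorems~\ref{th:dir} and~\ref{th:small} are proved in Appendices~\ref{app:dir} and~\ref{app:small}.

\begin{rem}
The leading constant $1$ in (i) is optimal. Let $\mu_1=\mu_2=0$, let the other means be distinct points of $(0,1)$, and take $S=1$ and $c_s=11$ for all $s$. Let the error vector be $(-6,6,0,\ldots,0)$ with probability $\alpha$, and zero otherwise. Then \eqref{eq:level} holds, $\delta=2/k$ and $\FDR=\alpha$.
\end{rem}

\section{Error distributions for which the nominal level is exceeded}\label{sec:examples}

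\subsection{Independent errors from a Gaussian mixture}

In the first example, the error law is known and the critical values are exact. The excess is therefore not caused by a miscalibration of the range tests.

Let $d\ge2$, $k=3d$, $0<\alpha\le0.05$ and $u=\alpha/d$. Cluster $C_1$ has $d$ items with mean $0$, and cluster $C_2$ has $2d$ items with mean $5$. The errors are independent, with common law
\begin{equation}\label{eq:mix}
(1-u)\,N(0,\sigma^2)+p_1N(13,\sigma^2)+p_2N(12,\sigma^2)+p_3N(-11,\sigma^2),
\end{equation}
where $p_1=u(1-\alpha)/3$, $p_2=u(1+2\alpha)/6$ and $p_3=u/2$. Note that $p_1+p_2=u/2$. Centring this law would not change any decision. Take $S=1$, and let $c_s$ be the upper $\alpha$ point of the range of $s$ errors, so that \eqref{eq:level} holds with equality.

\begin{thm}\label{th:mix}
For the errors \eqref{eq:mix},
\begin{equation}\label{eq:lower}
\liminf_{\sigma\to0}\frac{\FDR}\alpha\ge
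\frac{2d-1}{3d-1}(1-\alpha)^2+\frac{(1-\alpha)^4}3+\frac{d-1}{2(3d-1)}(1-\alpha)^3 .
\end{equation}
In particular, for $k=300$ and every $\alpha\le0.05$, $\FDR>1.01\,\alpha$ when $\sigma$ is small enough. The right-hand side of \eqref{eq:lower} tends to $7/6$ as $\alpha\to0$ and $d\to\infty$.
\end{thm}

The proof is in Appendix~\ref{app:mix}, and Table~\ref{tab:mix} gives some values of the bound. The excess comes from skewness. Large positive errors determine the critical values for wide stretches. Somewhat smaller negative errors do not exceed those values, but they carry an item of $C_1$ away from $C_2$. That item is then compared with the rest of $C_1$ over narrow stretches, where the critical values are lower.

\begin{table}[ht]
\caption{The lower bound \eqref{eq:lower} for $k=300$, rounded down.}\label{tab:mix}
\centering
\begin{tabular}{lcccc}
\hline
$\alpha$ & 0.05 & 0.025 & 0.01 & 0.001\\
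bound on $\FDR/\alpha$ & 1.014 & 1.087 & 1.133 & 1.161\\
\hline
\end{tabular}
\end{table}

\subsection{Dependent errors}

A larger excess is possible when only \eqref{eq:level} is imposed.

\begin{thm}\label{th:dep}
For every $\alpha\le1/3$ there is a sequence of models satisfying \eqref{eq:level}, each with four clusters of equal size, along which
\[
\frac{\FDR}\alpha\longrightarrow\frac75+\frac2{25}\log96>1.76 .
\]
\end{thm}

The construction is in Appendix~\ref{app:dep}. Together, Theorems~\ref{th:main} and~\ref{th:dep} show that for $\alpha\le1/3$ the supremum of $\FDR/\alpha$ over all models satisfying \eqref{eq:level} lies between $1.76$ and $2.86$.

\section{Concluding remarks}\label{sec:conclusion}

Although its familywise error rate can approach one, the Newman--Keuls procedure has FDR of order $\alpha$ under no assumption beyond the validity of its range tests. The same is true when errors of sign are counted. Control at exactly the nominal level is not a distribution-free property, even for independent and identically distributed errors.

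The exact worst-case constant is not determined here, and the constants in Theorems~\ref{th:dir} and~\ref{th:small} are far from practical values. The inequality $\FDR\le\alpha$ for normal errors, all means, all levels and all degrees of freedom also remains unproved. Theorem~\ref{th:small} reduces it to configurations in which some cluster contains a fixed fraction of the items. Theorem~\ref{th:mix} shows that a proof for those configurations must use more than independence and the exactness of the critical values.

\appendix

\section{Proof of Theorem~\ref{th:dir}}\label{app:dir}

An interval of integers $I\subseteq[k]$ can be read either as a set of items, ordered by their means, or as a set of positions. Call $I$ \emph{exceptional} if $|I|\ge2$ and $\rg(I)>c_{|I|}S$, where $I$ is read as a set of items.

\begin{lem}\label{lem:exc}
Every cell counted by $V^*$ has both ends in an exceptional interval.
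\end{lem}

\begin{proof}
Call a cell $(a,b)$ misordered if $\mu_{\pi(a)}\ge\mu_{\pi(b)}$. Given a rejected misordered cell, choose a misordered cell $(a,b)$ of largest width that encloses it or equals it. This cell is also rejected.

For $a'<a$, the cell $(a',b)$ is not misordered, so $\mu_{\pi(a')}<\mu_{\pi(b)}\le\mu_{\pi(a)}$. Thus $a-1$ items have smaller labels than both $\pi(a)$ and $\pi(b)$, and these two labels are at least $a$. By symmetry, they are at most $b$. For $I=\{a,\ldots,b\}$ it follows that
\[
\rg(I)\ge\epsilon_{\pi(b)}-\epsilon_{\pi(a)}\ge Y_{(b)}-Y_{(a)}>c_{|I|}S .\qedhere
\]
\end{proof}

For $0<\eta\le1/3$, let $s_\eta=\max(2,\lceil\eta k\rceil)$ and $G_\eta=\{\rg([k])>c_{s_\eta}S\}$.

\begin{lem}\label{lem:windows}
For $0<\eta\le1/3$,
\[
P(G_\eta)\le\frac{2\alpha}{\eta^2},\qquad
E\left(\frac{V^*}R\,\mathbf 1_{G_\eta^c}\right)\le324\,\alpha\,\eta\log\frac{2e}{3\eta}.
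\]
\end{lem}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:avg}, since $s(s-1)\ge s^2/2$ for $s\ge2$.

On $G_\eta^c$, every exceptional interval $I$ has length less than $\eta k$. Hence $m\le|I|<2m$ for some $m\in\{2,4,8,\ldots\}$ with $m<\eta k$. Fix such an $m$ and put $w=3m-2<k$. Consider the windows $W_l=\{l+1,\ldots,l+w\}$, where $l$ is either $k-w$ or a multiple of $m$ in $[0,k-w]$.

Every interval of length less than $2m$ lies in one of these windows. If that interval is exceptional and has length at least $m$, then $\rg(W_l)>c_mS$. By Lemma~\ref{lem:avg}, this event has probability at most
\[
\alpha\,\frac{(3m-2)(3m-3)}{m(m-1)}<9\alpha .
\]

Now read $W_l$ as a set of positions, and put $h=k-w-l$. By Lemma~\ref{lem:count}, the proportion of the rejected cells that have both ends in $W_l$ is at most the nonrandom number
\[
\rho_l=\frac{w^2}{(w+l)(w+h)}\le\frac{w^2}k\left(\frac1{w+l}+\frac1{w+h}\right).
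\]
Comparing the sums with integrals, and treating $l=k-w$ separately, gives
\[
\sum_l\rho_l\le\frac{w^2}k\left(\frac4w+\frac2m\log\frac kw\right)
\le6\,\frac wk\log\frac{ek}w\le6x\log\frac ex,\qquad x=\frac{3m}k .
\]
The last step uses the fact that $x\log(e/x)$ increases on $(0,1]$.

The values of $x$ decrease by factors of two, starting below $3\eta$. By Lemma~\ref{lem:exc}, the expectation in the statement is therefore at most
\[
54\,\alpha\sum_{i\ge0}3\eta\,2^{-i}\log\frac{2^ie}{3\eta}
=324\,\alpha\,\eta\log\frac{2e}{3\eta}.\qedhere
\]
\end{proof}

Since $V^*/R\le1$, Lemma~\ref{lem:windows} with $\eta=1/4$ gives
\[
\FDR^*\le\{32+81\log(8e/3)\}\,\alpha<193\,\alpha ,
\]
which proves Theorem~\ref{th:dir}.

\section{Proof of Theorem~\ref{th:small}}\label{app:small}

By Theorem~\ref{th:main}, it is enough to consider $\delta\le3^{-6}$. The notation of the proof of that theorem is retained.

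\paragraph{Part (i).} A cell that joins two different clusters is counted by at most two of the $O_j$. When $V>0$, Lemma~\ref{lem:count} therefore gives
\[
2(R-V)\ge\sum_{j\in J}O_j\ge\frac{VN}{\delta k}.
\]
If $Z>0$, it follows that $V/R\le2\delta k/N\le4\delta/Z$. With $\eta=\delta^{1/4}$, and using $V\le V^*$,
\[
\frac VR\le\mathbf 1_{\{Z\le\eta\}}+\frac{4\delta}\eta\,\mathbf 1_{G_\eta}+\frac{V^*}R\,\mathbf 1_{G_\eta^c}.
\]
By \eqref{eq:Z} and Lemma~\ref{lem:windows},
\[
\FDR\le\alpha\left\{\frac1{(1-\eta)^2}+8\eta+324\,\eta\log\frac{2e}{3\eta}\right\},
\]
which proves (i).

\paragraph{Part (ii).} Rank the errors, breaking ties at random. By exchangeability, the ranking is uniformly distributed and independent of $S$ and the sorted errors. In particular, it is independent of $G_\eta$.

Put $P_j=n_1+\cdots+n_j$ and $Q_j=n_j+\cdots+n_g$. Let $F_j^+$ be the maximum, over $r$, of the proportion of members of $C_j$ among the $r$ highest-ranked items of $C_j\cup\cdots\cup C_g$. Define $F_j^-$ in the same way from the lowest-ranked items of $C_1\cup\cdots\cup C_j$.

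Suppose that a final segment of positions contains $t\ge1$ members of $C_j$. One of them has an error no larger than the $t$th largest error in $C_j$. Any item of a later cluster that is ranked above the $t$th highest-ranked member of $C_j$ has a strictly larger value of $Y$ than that member of the segment, so it also lies in the segment. Hence $C_j$ occupies at most a proportion $F_j^+$ of any final segment. Similarly, it occupies at most a proportion $F_j^-$ of any initial segment.

For fixed $b$, the positions $a$ for which $(a,b)$ is rejected form an initial segment. For fixed $a$, the corresponding positions $b$ form a final segment. Therefore
\begin{equation}\label{eq:shares}
V_j\le F_j^-\,\#\{(a,b)\text{ rejected}:b\in D_j\}\le F_j^-F_j^+R .
\end{equation}

The proportions that define $F_j^+$ form a reverse martingale in $r$, with mean $p=n_j/Q_j$. Doob's maximal inequality gives $P(F_j^+\ge x)\le p/x$, and so
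\[
E(F_j^+)\le p\log(e/p)\le4p^{3/4}.
\]
The same bound holds for $F_j^-$ with $p=n_j/P_j$.

To bound the product, generate the ranking from independent uniform variables. Given the variables of $C_j$, the quantities $F_j^+$ and $F_j^-$ are independent. Their conditional means are, respectively, increasing and decreasing in those variables. Increasing and decreasing functions of independent variables are nonpositively correlated \citep{harris1960}. Hence
\[
E(F_j^+F_j^-)\le16\left(\frac{n_j^2}{P_jQ_j}\right)^{3/4}.
\]

For each $j$, either $P_j\ge k/2$ or $Q_j\ge k/2$. Since $\sum_jn_jP_j^{-3/4}\le\int_0^kx^{-3/4}\,\mathrm dx=4k^{1/4}$,
\[
\sum_{j:\,Q_j\ge k/2}\left(\frac{n_j^2}{P_jQ_j}\right)^{3/4}
\le\left(\frac2k\right)^{3/4}(\delta k)^{1/2}\,4k^{1/4}=4\cdot2^{3/4}\sqrt\delta .
\]
The terms with $P_j\ge k/2$ are handled symmetrically, so $\sum_jE(F_j^+F_j^-)\le216\sqrt\delta$. By \eqref{eq:shares}, independence and Lemma~\ref{lem:windows},
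\[
\FDR\le\frac{2\alpha}{\eta^2}\cdot216\sqrt\delta+324\,\alpha\,\eta\log\frac{2e}{3\eta}.
\]
Taking $\eta=\delta^{1/6}$ proves (ii).

\section{Proof of Theorem~\ref{th:mix}}\label{app:mix}

First let $\sigma=0$, and let $r_s$ be the range of $s$ errors. Call the values $12$ and $13$ high. A range above $12.5$ requires either the value $13$ or both of the values $12$ and $-11$. A range above $11.5$ requires a high value. Hence
\begin{align*}
P(r_k>12.5)&\le kp_1+k(k-1)p_2p_3<\alpha(1-\alpha)+\tfrac34\alpha^2(1+2\alpha)<\alpha,\\
P(r_{2d}>11.5)&\le1-(1-u/2)^{2d}<\alpha,\\
P(r_d>10.5)&\le1-(1-u)^d<\alpha .
\end{align*}
In the other direction, samples with exactly one high value, or exactly one nonzero value, give
\begin{align*}
P(r_{k-1}>11.5)&\ge(k-1)\tfrac u2\left(1-\tfrac u2\right)^{k-2}\ge\tfrac54\alpha\left(1-\tfrac32\alpha\right)>\alpha,\\
P(r_{2d+1}>10.5)&\ge(2d+1)u(1-u)^{2d}\ge2\alpha(1-2\alpha)>\alpha .
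\end{align*}
None of these thresholds is an atom of the range. Therefore, for all small $\sigma>0$,
\begin{equation}\label{eq:crit}
c_k<12.5,\quad c_{2d}<11.5,\quad c_d<10.5,\quad c_{k-1}>11.5,\quad c_{2d+1}>10.5 .
\end{equation}

Consider three disjoint events, defined by the mixture components that generate the errors. The values of $Y$ are quoted without the Gaussian noise.

\paragraph{First event.} All errors in $C_1$ are $0$, and exactly one error in $C_2$ is high. The probability is
\[
2d\,\tfrac u2\left(1-\tfrac u2\right)^{2d-1}(1-u)^d\ge\alpha(1-\alpha)^2 .
\]
The largest value is $17$ or $18$, and the other values belong to $\{-6,0,5\}$. The largest value exceeds $-6$ and $0$ by more than $c_k$. It exceeds $5$ by more than $c_{2d}$, over cells of width at most $2d$. Thus every cell $(a,k)$ is rejected. No other cell is rejected, because $Y_{(k-1)}-Y_{(1)}\le11<c_{k-1}$. Hence $V/R=(2d-1)/(3d-1)$.

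\paragraph{Second event.} One error in $C_1$ is $13$, and all other errors are $0$. The probability is
\[
dp_1(1-u)^{3d-1}\ge\tfrac13\alpha(1-\alpha)^4 .
\]
The cells $(a,k)$ with $a<d$ have difference $13>c_k$ and are rejected. The cell $(d,k)$ has width $2d+1$ and difference $8<c_{2d+1}$. The cell $(1,k-1)$ has difference $5<c_{k-1}$. Thus nothing else is rejected, and $V/R=1$.

\paragraph{Third event.} One error in $C_1$ is $-11$, and all other errors are $0$. The probability is
\[
dp_3(1-u)^{3d-1}\ge\tfrac12\alpha(1-\alpha)^3 .
\]
The cells $(1,b)$ have difference $16>c_k$ for $b>d$, and difference $11>c_d$ for $b\le d$. All of them are rejected. The cell $(2,k)$ has difference $5<c_{k-1}$, so nothing else is rejected. Hence $V/R=(d-1)/(3d-1)$.

\medskip
By \eqref{eq:crit}, each comparison above has a margin of at least $1/2$. The conclusions therefore persist when every Gaussian noise term is smaller than $1/4$ in absolute value. This event is independent of the components, and its probability tends to one as $\sigma\to0$. Adding the three contributions proves \eqref{eq:lower}. Its right-hand side decreases in $\alpha$, and it exceeds $1.014$ at $\alpha=0.05$ and $d=100$.

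\section{Proof of Theorem~\ref{th:dep}}\label{app:dep}

Let $k=4n$ with $n\ge2$. Take four clusters of size $n$ with means $0,1,2,3$, and put $S=1$ and $c_s=20+s/k$. Set $s_1=s_4=n$ and $s_2=s_3=2n$.

For each item $i\in C_j$ and each $s\in\{s_j,\ldots,k\}$, introduce a scenario $(i,s)$. Its probability is $\alpha/\{s(s+1)\}$ if $s<k$, and $\alpha/k$ if $s=k$. For fixed $i$ and $t\ge s_j$, the scenarios with $s\ge t$ then have total probability $\alpha/t$. All scenarios together have probability $3\alpha\le1$. With the remaining probability, all errors are zero and nothing is rejected.

For $j=1,2$, the errors in scenario $(i,s)$ are as follows:
\begin{itemize}
\item item $i$ has error $-c_s-1/(2k)$;
\item the other members of $C_j$ have error $0$;
\item a fixed set of $k-s$ items from later clusters have error $0$, which is possible because $s\ge s_j$;
\item all remaining items have error $-10$.
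\end{itemize}
For $j=3,4$, all signs are reversed and earlier clusters are used.

Let $|A|=t$. In scenario $(i,s)$, the inequality $\rg(A)>c_t$ requires $i\in A$ and $s\ge t$. Its total probability is therefore at most $t\cdot\alpha/t=\alpha$, so \eqref{eq:level} holds.

Consider scenario $(i,s)$ with $j\le2$; the other case is symmetric. In increasing order of $Y$, the sample consists of item $i$, the items with error $-10$, the other $n-1$ members of $C_j$, and the $k-s$ selected items.

The selected items exceed $Y_i$ by more than $21\ge c_k$. The other members of $C_j$ exceed $Y_i$ by more than $c_s$, over cells of width at most $s$. All these cells are rejected. Every other difference is smaller than $20$. Hence $V/R=(n-1)/(n-1+k-s)$, and
\[
\frac{\FDR}\alpha=\sum_{j=1}^4n\left\{\frac1k+\sum_{s=s_j}^{k-1}\frac1{s(s+1)}\cdot\frac{n-1}{n-1+k-s}\right\}.
\]
As $n\to\infty$, this converges to
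\[
1+\frac18\left(\int_{1/4}^1+\int_{1/2}^1\right)\frac{\mathrm dx}{x^2(5/4-x)}
=1+\frac18\left(\frac{16}5+\frac{16}{25}\log96\right)=\frac75+\frac2{25}\log96 ,
\]
which proves the theorem.

\end{document}
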